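\documentclass{article}
\usepackage{amsmath,amssymb}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}[2]{\frac{\partial #1}{\partial #2}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\He}{\mathrm{He}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\numberwithin{equation}{section}

\begin{document}

\title{Modified Korteweg-de Vries solitons of arbitrary degree and their
instability in multi-electron temperature plasmas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Critical compositions are studied for a plasma of cold positive ions and
Boltzmann electrons at $N$ different temperatures. The nonlinearity in the
modified Korteweg-de Vries (mKdV) equation can have every degree from 2 to $2N$,
and no other. Degree $2N$ occurs for exactly one composition, given by the nodes
and weights of Gauss-Hermite quadrature; the known supercritical composition
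with quartic nonlinearity is the case $N=2$. For these compositions the Sagdeev
pseudopotential is analysed without expansion. It admits a single branch of
compressive solitons, and for $N\ge2$ the mKdV equation overestimates their
amplitude at every Mach number. For all $N\ge3$, the solitons with normalized
amplitude up to $(N-2)/(2N-1)$ are proved to be linearly and nonlinearly unstable
in the full one-dimensional fluid equations. For $N\ge99$ every soliton is
unstable. The same method shows that positive supersolitons just faster than a
double layer are unstable, also when there are only two temperatures.
\end{abstract}

\section{Introduction}

The theory of ion-acoustic solitary waves rests on two methods dating from the
1960s. Reductive perturbation analysis \cite{WT} gives the Korteweg-de Vries
(KdV) equation and describes the time evolution of weak waves. The Sagdeev
pseudopotential \cite{Sag} gives stationary waves of any amplitude, but does not
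by itself tell whether they survive a perturbation.

In plasmas with several species, the quadratic term of the KdV equation can
vanish, and a modified KdV (mKdV) equation with a cubic term takes over
\cite{Wat}. Verheest, Olivier and Hereman \cite{VOH} showed that, with cold ions
and two Boltzmann electron species, the cubic term can be removed as well. This
happens for exactly one, supercritical, composition and leaves a quartic
nonlinearity. They also found numerically that the resulting solitons are taller
than those of the full pseudopotential.

Subsequent work has characterized supercritical compositions for general fluid
models and connected them to small supersolitons, whose pseudopotential well
contains more than one minimum \cite{OVM}. Near such compositions one obtains a
Gardner-type equation with quadratic, cubic and quartic terms \cite{OVH}, which
has also been derived for a four-component plasma \cite{SS}. These studies stop
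at degree four.

It is therefore natural to ask how far the sequence can be continued. Higher
equations are easily written down, but the conditions for their validity form a
growing nonlinear system, to be solved with positive densities and temperatures.
The answer matters physically, because mKdV solitons are unstable when the degree
exceeds five \cite{BSS}. By contrast, for a single electron temperature, weak
solitons of the full fluid equations are spectrally stable \cite{HS,BK}.

Here we answer this question for any number $N$ of electron temperatures. The
highest degree is $2N$, and it is reached for a unique, explicit composition. We
then determine all its fully nonlinear solitary waves, prove the amplitude
comparison observed in \cite{VOH} for every $N\ge2$, and establish instability in
the full fluid equations from $N=3$ onwards. The main borrowed tools are
Gaussian quadrature \cite{Sze} and the moving kernel method of Lin \cite{Lin}.

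Section 2 contains the reductive perturbation analysis and the solution of the
criticality conditions, and Section 3 the mKdV solitons. The pseudopotential is
treated in Section 4 and the instability in Section 5. Neither of those two
sections relies on the asymptotic expansion. Section 6 gives our conclusions.

\section{Reductive perturbation formalism at higher critical densities}

\subsection{Model equations}

The ion density $n$, ion velocity $u$ and electrostatic potential $\varphi$ obey
\begin{equation}\label{fluid}
\pd{n}{t}+\pd{}{x}(nu)=0,\qquad
\pd{u}{t}+u\pd{u}{x}+\pd{\varphi}{x}=0,\qquad
\pd{^2\varphi}{x^2}+n-n_e(\varphi)=0,
\end{equation}
where
\begin{equation}
n_e(\varphi)=\sum_{j=1}^N f_j e^{\alpha_j\varphi}
=\sum_{\ell\ge0}A_\ell\frac{\varphi^\ell}{\ell!},\qquad
A_\ell=\sum_{j=1}^N f_j\alpha_j^\ell .
\end{equation}
The fractional densities $f_j$ are positive, and the inverse temperatures
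$\alpha_j=T_{\rm eff}/T_j$ are ordered as $0<\alpha_1<\dots<\alpha_N$. We use
the normalization of \cite{VOH}, in which $A_0=A_1=1$ and the acoustic speed is
unity.

In a stationary wave moving at that speed, the ion density is
\begin{equation}
(1-2\varphi)^{-1/2}=\sum_{\ell\ge0}(2\ell-1)!!\,\frac{\varphi^\ell}{\ell!},
\end{equation}
with $(-1)!!=1$. We define the \emph{degree} $d\ge2$ of a composition as the
smallest $\ell$ for which $A_\ell\ne(2\ell-1)!!$.

\subsection{Reductive perturbation analysis at arbitrary degree}

For a composition of degree $d$, expand the dependent variables in powers of
$\eps$, with $\varphi=\eps\varphi_1+\dots$, and put
\begin{equation}
\xi=\eps^{(d-1)/2}(x-t),\qquad \tau=\eps^{3(d-1)/2}t .
\end{equation}
The ion equations become
\begin{equation}\label{stretched}
\eps^{d-1}\pd{n}{\tau}=\pd{}{\xi}[n(1-u)],\qquad
\eps^{d-1}\pd{u}{\tau}=-\pd{}{\xi}\left[\tfrac12(1-u)^2+\varphi\right].
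\end{equation}
The left-hand sides are of order $\eps^d$. Integration from the undisturbed
plasma therefore gives
\[
u=1-(1-2\varphi)^{1/2}+\eps^d\tilde u+\dots,\qquad
n=(1-2\varphi)^{-1/2}+\eps^d\tilde n+\dots .
\]
At order $\eps^d$, \eqref{stretched} reads
$\partial_\tau\varphi_1=\partial_\xi(\tilde n-\tilde u)=\partial_\xi\tilde u$,
so that $\partial_\xi\tilde n=2\partial_\tau\varphi_1$. Poisson's equation holds
identically below order $\eps^d$, and at that order it is
\[
\pd{^2\varphi_1}{\xi^2}+\tilde n+\frac{(2d-1)!!-A_d}{d!}\,\varphi_1^d=0 .
\]
Eliminating $\tilde n$ yields
\begin{equation}\label{gkdv}
\pd{\varphi_1}{\tau}+D\varphi_1^{d-1}\pd{\varphi_1}{\xi}
+\frac12\pd{^3\varphi_1}{\xi^3}=0,\qquad
D=\frac{(2d-1)!!-A_d}{2(d-1)!}.
\end{equation}

\subsection{Admissible compositions}

To find out which degrees occur, note that $(2\ell-1)!!$ is a moment of the
Gaussian distribution. For a polynomial $Q(\alpha)$ write
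\[
\G[Q]=\frac1{\sqrt{2\pi}}\int_{-\infty}^{\infty}Q(y^2)e^{-y^2/2}\,dy,
\qquad\text{so that}\qquad \G[\alpha^\ell]=(2\ell-1)!! .
\]
A composition has degree at least $d$ precisely when
\begin{equation}\label{quad}
\sum_{j=1}^N f_jQ(\alpha_j)=\G[Q]\qquad\text{whenever }\deg Q<d .
\end{equation}
The criticality conditions thus define a quadrature rule, and the classical
arguments for such rules \cite{Sze} apply.

Let $\Omega(\alpha)=\prod_j(\alpha-\alpha_j)$. For $Q=\Omega^2$ the left-hand side
of \eqref{quad} vanishes and the right-hand side is positive. Hence $d\le2N$. If
$d=2N$, then $\G[\alpha^k\Omega]=0$ for $k<N$. Together with parity, this forces
$\Omega(y^2)=\He_{2N}(y)$, the monic Hermite polynomial for the weight
$e^{-y^2/2}$. Taking for $Q$ the Lagrange interpolation polynomials $l_j$ at the
$\alpha_j$ then fixes $f_j=\G[l_j]$.

Conversely, with this choice, division of $Q$ by $\Omega$ shows that
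\eqref{quad} holds for $\deg Q<2N$. In particular $f_j=\G[l_j^2]>0$, so the
composition is physical. With the standard expression for the weights, it is
\begin{equation}\label{herm}
\alpha_j=y_j^2,\qquad f_j=\frac{2\,(2N)!}{[2N\,\He_{2N-1}(y_j)]^2},
\end{equation}
where $y_1<\dots<y_N$ are the positive zeros of $\He_{2N}$. We call this the
\emph{Hermite composition}. Since $\Omega^2$ is monic of degree $2N$,
\begin{equation}\label{defect}
(4N-1)!!-A_{2N}=\G[\Omega^2]=(2N)!,
\end{equation}
which gives $D=N$.

The lower degrees occur nearby. Indeed, the Jacobian matrix of
$(A_0,\dots,A_{2N-1})$ with respect to the $f_j$ and $\alpha_j$ is invertible,
because a left null vector would give a polynomial of degree below $2N$ with $N$
double zeros. Thus $A_2,\dots,A_{2N-1}$ can be varied independently around their
critical values, while keeping $A_0=A_1=1$. This proves our first result.

\medskip\noindent
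\emph{With $N$ electron temperatures the possible degrees are exactly
$2,3,\dots,2N$. Each $d<2N$ occurs with either sign of $D$, on a family of
compositions with $2N-d$ parameters. The degree $2N$ occurs only for
\eqref{herm}, and the evolution equation is then}
\begin{equation}\label{main}
\pd{\varphi_1}{\tau}+N\varphi_1^{2N-1}\pd{\varphi_1}{\xi}
+\frac12\pd{^3\varphi_1}{\xi^3}=0 .
\end{equation}

For $N=1$ this is the KdV equation of \cite{WT}. For $N=2$ one finds
$\alpha_j=3\mp\sqrt6$ and $f_j=(3\pm\sqrt6)/6$, the result of \cite{VOH}. For
$N=3$, the $\alpha_j$ solve $\alpha^3-15\alpha^2+45\alpha-15=0$, and
\[
\alpha_j\simeq0.380,\ 3.569,\ 11.051,\qquad f_j\simeq0.818,\ 0.177,\ 0.005 .
\]

Adding species cannot reduce the spread of temperatures that is needed. Consider
any composition of degree at least $2K$, and let $\Omega$ and $y_j$ now belong to
$\He_{2K}$. For $Q=\Omega^2/(\alpha-y_K^2)$ orthogonality gives $\G[Q]=0$. By
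\eqref{quad}, some $\alpha_j$ exceeds $y_K^2$, unless all are zeros of $\Omega$,
in which case the composition is the Hermite one. Likewise, some $\alpha_j$ is at
most $y_1^2$. Thus $T_{\max}/T_{\min}\ge y_K^2/y_1^2$, and this is sharp. For
$K=2$ the bound is the familiar ratio $5+\sqrt{24}$ \cite{BFL}, and for $K=3$ it
is about 29.

\section{Soliton solutions and integrability}

From now on we take the Hermite composition, unless stated otherwise, and write
\[
L=2N-1 .
\]
In terms of $\zeta=\xi-W\tau$, two integrations of \eqref{main} give
$\frac12(d\varphi_1/d\zeta)^2=W\varphi_1^2-\varphi_1^{L+2}/(L+2)$, whence
\begin{equation}\label{sol}
\varphi_1=[(2N+1)W]^{1/L}\,\sech^{2/L}\left(L\sqrt{\frac W2}\,\zeta\right).
\end{equation}
In the original variables this wave has Mach number $M=1+W$, once $\eps$ is
absorbed into $W$.

For $N\ge2$, equation \eqref{main} has only three polynomial conservation laws
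\cite{Kru} and is not completely integrable, so ``soliton'' here just means
solitary wave. One of the conserved integrals scales as
\[
\int_{-\infty}^{\infty}\varphi_1^2\,d\xi\ \propto\ W^{2/L-1/2}.
\]
It increases with $W$ for $N\le2$ and decreases for $N\ge3$. Accordingly,
\eqref{sol} is an orbitally stable solution of \eqref{main} in the first case and
an unstable one in the second \cite{BSS}. To show that this instability belongs
to the plasma, and is not caused by the expansion, we need the exact solitons.

\section{Comparison with the full Sagdeev pseudopotential}

For stationary waves depending on $\chi=x-Mt$, with $M>0$, equations
\eqref{fluid} give
\begin{equation}\label{stat}
w\equiv M-u=(M^2-2\varphi)^{1/2},\qquad n=\frac Mw,\qquad
\frac12\left(\frac{d\varphi}{d\chi}\right)^2+S(\varphi,M)=0,
\end{equation}
where $\varphi<M^2/2$ and
\begin{equation}
S(\varphi,M)=Mu-p(\varphi),\qquad p(\varphi)=\int_0^\varphi n_e(t)\,dt .
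\end{equation}
Here $p$ is the excess electron pressure. A prime will denote the derivative of
a function of one variable with respect to its own argument.

\subsection{Convexity of the electron response}

We measure the difference between the electron and ion responses by
\begin{equation}\label{Rdef}
R(\varphi)=n_e-(1-2\varphi)n_e' .
\end{equation}
As a combination of $e^{\alpha_j\varphi}$ and $\varphi e^{\alpha_j\varphi}$, it
solves $\Omega(d/d\varphi)^2R=0$, an equation of order $2N$. Its initial values
\begin{equation}\label{Rtaylor}
R^{(\ell)}(0)=(2\ell+1)A_\ell-A_{\ell+1}
\end{equation}
vanish for $\ell<L$, and $R^{(L)}(0)=(2N)!$ by \eqref{defect}. Its Laplace
transform is therefore $(2N)!/\Omega^2$. In other words, on $\varphi>0$ it is
$(2N)!$ times the convolution of the $2N$ functions $e^{\beta_k\varphi}$, where
the list of $\beta_k$ contains each $\alpha_j$ twice. Explicitly,
\begin{equation}\label{Rrep}
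R(\varphi)=2N\varphi^L\;\overline{\exp\Big(\varphi\sum_k t_k\beta_k\Big)},
\end{equation}
where the bar is the uniform average over $t_k\ge0$, $\sum_kt_k=1$. By
analyticity \eqref{Rrep} holds for all $\varphi$, and $R$ has the sign of
$\varphi$.

Since $\He_{2N}(y)=y^{2N}-NLy^{2N-2}+\dots$, the mean of the $\beta_k$ is $L$.
The logarithm of the average in \eqref{Rrep} is convex, with slope $L$ at the
origin. Consequently
\begin{equation}\label{Rbound}
R\ge2N\varphi^Le^{L\varphi},\qquad
\frac{R'}{R}\ge L\left(1+\frac1\varphi\right)\qquad(\varphi>0).
\end{equation}

Now introduce $Y=n_e^{-2}$ and $\rho=R/n_e^3$. Equation \eqref{Rdef} and its
derivative become
\begin{equation}\label{Yeq}
\rho=Y+\tfrac12(1-2\varphi)Y',\qquad \rho'=\tfrac12(1-2\varphi)Y'' .
\end{equation}
A convolution of log-concave functions is log-concave \cite{Ibr}. Hence $\ln|R|$
is concave for $\varphi>0$, and also for $\varphi<0$, as one sees by reversing the
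signs of the $\beta_k$. On the other hand, $\ln n_e$ is convex. So $\ln|\rho|$ is
concave on each half-line, and strictly so, being analytic there and singular at
the origin.

By \eqref{Yeq}, $\rho'(1/2)=0$. For $\varphi>0$ it follows that $\rho'$ has the
sign of $1-2\varphi$. As $\varphi\to-\infty$, $|\rho|$ grows like
$|\varphi|e^{-2\alpha_1\varphi}$, so concavity forces $\ln|\rho|$ to have
negative slope on the whole negative half-line. There $\rho<0$, and hence
$\rho'>0$. We conclude that $Y''>0$, except possibly at $\varphi=0$ and $1/2$.
Therefore \emph{$Y=n_e^{-2}$ is strictly convex on the whole real line}. In
particular,
\begin{equation}\label{tangent}
Y>1-2\varphi\qquad(\varphi\ne0).
\end{equation}

\subsection{Existence domain}

The derivative $\partial S/\partial\varphi=n-n_e$ has the sign of
$Y-(1-2\varphi/M^2)$. This function is strictly convex and vanishes at the origin
with slope $-2(1-M^{-2})$.

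If $M<1$, then $S>0$ on both sides of the origin and there is no solitary
structure. If $M\ge1$, then $S<0$ for all $\varphi<0$, so there is no negative
root. On the positive side, $S$ increases when $M=1$. When $M>1$ it decreases to
a single minimum and then increases. In that case it has a root
$a\in(0,M^2/2)$, necessarily unique and simple, if and only if
$S(M^2/2,M)=M^2-p(M^2/2)>0$.

The function
\[
g(\varphi)=\frac{p(\varphi)}{\varphi}=\int_0^1n_e(t\varphi)\,dt
=1+\tfrac12\varphi+\dots
\]
increases without bound, and $g(1/2)<2$ by \eqref{tangent}. Define $a_c>1/2$ by
$g(a_c)=2$, and put $M_c=\sqrt{2a_c}$. We have shown the following.

\medskip\noindent
\emph{For each $1<M<M_c$ there is exactly one soliton, up to translation, and it
is compressive. There are no other smooth solitons, no double layers and no
supersolitons.}
\medskip

It is convenient to use $p\ge0$ as the independent variable and to define
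\begin{equation}
H(p)=\varphi-p+\tfrac12p^2,\qquad h(p)=2H(p)/p^2 .
\end{equation}
Since $d\varphi/dp=1/n_e$,
\begin{equation}\label{Hder}
H'=\frac1{n_e}-1+p,\qquad H''=1-\frac{n_e'}{n_e^3}=1+\tfrac12Y',\qquad
H'''=\frac{Y''}{2n_e}.
\end{equation}
Thus $H$, $H'$ and $H''$ vanish at the origin, and $H''$ is strictly increasing.
For $p>0$ this gives
\begin{equation}\label{Hprop}
0<H''<1,\qquad 1/n_e>1-p,\qquad pH'>2H,\qquad h'>0 .
\end{equation}
With $s=Mu$ one has $\varphi=s-s^2/(2M^2)$. At the crest $S=0$, so that $s$
takes the value $b=p(a)$, and
\begin{equation}\label{speed}
1-M^{-2}=h(b),\qquad b<M^2 .
\end{equation}
Hence $b$ and the amplitude $a$ increase continuously from zero as $M$ increases
from 1.

\subsection{Amplitudes}

Integrating \eqref{Rdef} gives $\int_0^\varphi R\,dt=1-p-(1-2\varphi)n_e$. It
follows that
\[
\frac{dH}{d\varphi}-\int_0^\varphi R\,dt=n_e(pH'-2H)>0 .
\]
Because $W=M-1>(1-M^{-2})/2$, relation \eqref{speed} now implies
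\begin{equation}\label{Wbound}
W>\frac{1}{b^2}\int_0^a(a-t)R(t)\,dt\equiv\frac{a^L}{L+2}\,\frac{F(a)}{g(a)^2},
\end{equation}
which defines $F$. We claim that $F\ge g^2$ on $(0,a_c)$ when $N\ge2$.

The weight $(a-t)t^L$ on $(0,a)$ has mean $a(L+1)/(L+3)$. By \eqref{Rbound} and
Jensen's inequality, $F(a)\ge\exp[aL(L+1)/(L+3)]$. For $N\ge3$ this is at least
$e^{15a/4}$. As $\ln g$ is convex, $g(a)^2\le4^{a/a_c}<16^a<e^{15a/4}$, which
proves the claim for those $N$.

For $N=2$ we have $A_4,\dots,A_7=81,\,441,\,2403,\,13095$. All Taylor
coefficients of $R$ are nonnegative by \eqref{Rrep}, so \eqref{Rtaylor} gives
$F\ge1+2a+\frac{17}7a^2+\frac94a^3$. Those of $g^2$ are nonnegative too, and
$a_c=0.660$ \cite{VOH}. Therefore
$g^2\le1+a+(3-a_c)a^2/a_c^2\le1+a+\frac{38}7a^2$, and
$F-g^2\ge a(1-\frac32a)^2\ge0$.

\medskip\noindent
\emph{Hence, for every $N\ge2$ and every $1<M<M_c$, the exact amplitude is
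smaller than that of the mKdV soliton \eqref{sol}:}
\begin{equation}
a<[(2N+1)(M-1)]^{1/(2N-1)} .
\end{equation}

\section{Instability in the full fluid equations}

\subsection{Momentum criterion}

In this subsection the composition is arbitrary. Consider a compressive soliton
with $M>1$, whose amplitude is a simple root of $S$ below $M^2/2$. Centred at
$\chi=0$, it is even and depends smoothly on $M$, and both $\varphi$ and
$\varphi_M=\partial\varphi/\partial M$ decay exponentially. Subscripts $M$,
$\varphi$ and $\chi$ denote partial derivatives. From \eqref{stat},
\begin{equation}\label{SM}
S_M=-\frac{u^2}{w},\qquad S_{M\varphi}=-\frac{u(M+w)}{w^3},\qquad
S_{MM}=\frac{u^2(M+2w)}{w^3}.
\end{equation}
The momentum of the soliton is
\begin{equation}\label{Pdef}
P(M)=\int_{-\infty}^\infty(n-1)u\,d\chi=-\int_{-\infty}^\infty S_M\,d\chi .
\end{equation}
Instability criteria based on the sign of $P'$ are known for KdV-type equations
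\cite{BSS,PW} and for warm ions with one electron species \cite{BK}. We derive
the version needed here by adapting the method of \cite{Lin}.

In terms of the ion mass coordinate $m$ and the specific volume $V=1/n$, the
system \eqref{fluid} reads
\begin{equation}\label{lagr}
\pd Vt=\pd um,\qquad \pd ut=-\frac1V\pd\varphi m,\qquad
\pd{}{m}\left(\frac1V\pd\varphi m\right)=Vn_e(\varphi)-1 .
\end{equation}
The soliton depends on $z=m/M-t$, and $dz=d\chi/w$. Write $\partial=d/dz$. Let
$\langle\cdot,\cdot\rangle$ be the real $L^2(dz)$ pairing, and $\mathcal H^k$ the
Sobolev spaces.

Suppose that the ions are displaced by $\eta(z)e^{\lambda t}$, and that the
potential at fixed position changes by $\psi(z)e^{\lambda t}$. At fixed $m$, the
changes in $V$, $u$ and $\varphi$ are then $e^{\lambda t}$ times
$\partial\eta/M$, $(\lambda-\partial)\eta$ and $\psi+\varphi_\chi\eta$.
Linearization of \eqref{lagr} gives
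\begin{equation}\label{lin}
(\partial-\lambda)^2\eta+\varphi_{\chi\chi}\eta=-\psi_\chi,\qquad
-\psi_{\chi\chi}+n_e'\psi=-(n\eta)_\chi .
\end{equation}
Put $q=M/w^2$ and $E_\lambda=\partial(\partial-\lambda)^{-1}$ for real
$\lambda\neq0$, with $E_0=1$. Because $\partial^2w=-w\varphi_{\chi\chi}$,
substitution shows that the first equation is solved by
\begin{equation}\label{eta}
n\eta=-(\partial-\lambda)^{-1}qE_\lambda\psi .
\end{equation}
The second, multiplied by $w$, becomes
\begin{equation}\label{Aop}
\A_\lambda\psi\equiv-\partial(w^{-1}\partial\psi)+wn_e'\psi
-E_\lambda qE_\lambda\psi=0 .
\end{equation}
The Fourier multiplier $E_\lambda$ has norm at most one, is strongly continuous
in $\lambda$ on each $\mathcal H^k$, and has adjoint $E_{-\lambda}$. Thus the
adjoint of $\A_\lambda$ is $\A_{-\lambda}$.

Split $\A_\lambda=B_\lambda-K_\lambda$, where
\[
B_\lambda=-\partial w^{-1}\partial+M-E_\lambda^2/M,\qquad
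K_\lambda=M-wn_e'+E_\lambda(q-1/M)E_\lambda
\]
map $\mathcal H^1$ to $\mathcal H^{-1}$. Since $M>1$, $B_\lambda$ is uniformly
coercive and has a strongly continuous inverse. Multiplication by $M-wn_e'$ or by
$q-1/M$ is compact, as these functions vanish at infinity. Hence
$C_\lambda=B_\lambda^{-1}K_\lambda$ is compact on $\mathcal H^1$ and continuous
in norm for $\lambda\ge0$. We seek $\lambda>0$ for which it has the eigenvalue 1.

For large $\lambda$, the bound
$\|E_{\pm\lambda}\psi\|_{L^2}\le\|\partial\psi\|_{L^2}/\lambda$ makes
$\langle\A_\lambda\psi,\psi\rangle$ positive for all $\psi\ne0$. All real
eigenvalues of $C_\lambda$ are then below 1.

At $\lambda=0$ we have $\A_0=w(-d^2/d\chi^2-S_{\varphi\varphi})$. Its kernel is
spanned by $\psi_0=\varphi_\chi=\partial u$, which has one zero. By Sturm's
theorem, $\A_0$ has exactly one negative direction. The operator $C_0$ is
self-adjoint for the product $\langle B_0\cdot,\cdot\rangle$. It therefore has one
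simple eigenvalue above 1, a simple eigenvalue at 1, and the rest of its spectrum
below 1.

Both simple eigenvalues remain real for small $\lambda$. Write the second as
$1-\nu$, with eigenvector $\psi_\lambda=\psi_0+r_\lambda$, where
$\langle B_0r_\lambda,\psi_0\rangle=0$ and $r_\lambda\to0$. Then
\begin{equation}\label{eig}
\A_\lambda\psi_\lambda=\nu B_\lambda\psi_\lambda .
\end{equation}
To find the sign of $\nu$, use $E_\lambda\partial=\partial+\lambda E_\lambda$ and
$q\,\partial u=\partial n$. These give
\[
E_\lambda qE_\lambda\psi_0=\partial n+\lambda\gamma_\lambda,\qquad
\A_\lambda\psi_0=-\lambda\gamma_\lambda,\qquad
\gamma_\lambda=E_\lambda(n-1)+E_\lambda qE_\lambda u .
\]
As $\langle n-1,\partial u\rangle=\langle u,\partial n\rangle=0$, taking adjoints
yields
\[
\langle\A_\lambda\psi_0,\psi_0\rangle
=\lambda^2\big[\langle n-1,E_{-\lambda}u\rangle
+\langle u,\gamma_{-\lambda}\rangle\big]
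=\lambda^2\left[\int S_{MM}\,d\chi+o(1)\right].
\]
Equation \eqref{eig} and its pairing with $\psi_0$ can now be written as
\begin{align}
(1-C_\lambda)r_\lambda&=\lambda B_\lambda^{-1}\gamma_\lambda+\nu\psi_\lambda,
\label{LS1}\\
\nu\langle B_\lambda\psi_\lambda,\psi_0\rangle
&=\langle\A_\lambda\psi_0,\psi_0\rangle
+\lambda\langle r_\lambda,\gamma_{-\lambda}\rangle .\label{LS2}
\end{align}
For small $\lambda$, the operator $1-C_\lambda$ is uniformly bounded below on the
$B_0$-orthogonal complement of $\psi_0$. So \eqref{LS1} gives
$r_\lambda=O(\lambda+|\nu|)$, and \eqref{LS2} then gives $\nu=O(\lambda^2)$.
Returning to \eqref{LS1}, we see that $r_\lambda/\lambda$ converges in
$\mathcal H^1$ to a solution of $\A_0r=\gamma_0=-wS_{M\varphi}$.

Differentiating $\varphi_{\chi\chi}+S_\varphi=0$ with respect to $M$ shows that
$r=-\varphi_M$, up to a multiple of $\psi_0$. The latter is orthogonal to
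$\gamma_0$ by parity. Hence
\begin{equation}
\langle B_0\psi_0,\psi_0\rangle\lim_{\lambda\to0^+}\frac{\nu}{\lambda^2}
=\int(S_{MM}+S_{M\varphi}\varphi_M)\,d\chi=-P'(M).
\end{equation}

If $P'<0$, then $\nu>0$ for small $\lambda>0$. Thus $C_\lambda$ has exactly one
real eigenvalue above 1 for small $\lambda$, and none for large $\lambda$. Along a
continuous path of compact operators that avoids the eigenvalue 1, the parity of
this number, counted with algebraic multiplicity, is constant; this is the
invariance of the Leray-Schauder index \cite{Dei}. Therefore \eqref{Aop} has a
nonzero solution for some $\lambda>0$. By elliptic regularity it lies in every
$\mathcal H^k$, and \eqref{eta} provides a growing mode with $\eta\ne0$.

The nonlinear terms cannot suppress this instability. Since $n_e'>0$, the implicit
function theorem solves the last equation of \eqref{lagr} near the soliton for
$\varphi\in\mathcal H^2$, as a smooth function of $V-1\in\mathcal H^1$. The same
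equation shows that $V^{-1}\partial_m\varphi$ is smooth with values in
$\mathcal H^2$. So \eqref{lagr} is a smooth ordinary differential equation for
$(V-1,u)$ in $X=\mathcal H^1\times\mathcal H^2$.

Its time-one map, followed by a shift of $m$ over $M$, is smooth and fixes all
translates of the soliton. At the soliton its derivative has the eigenvalue
$e^\lambda>1$. We now use Theorem 2 of \cite{HPW} and the remark following it: if
a $C^2$ map of a Banach space has a $C^1$ curve of fixed points, and its
derivative at one of them has spectral radius above 1, then there are orbits
starting arbitrarily close to that point which reach a fixed distance from the
curve. This completes the proof of the criterion.

\medskip\noindent
\emph{If $P'(M)<0$, the soliton has a purely growing mode. Moreover, there are
arbitrarily small perturbations in $X$ which evolve to a fixed distance from all
its translates.} Below, ``unstable'' means both of these properties.

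\subsection{Solitons at the Hermite composition}

Let $\Phi(s)=s-s^2/2+H(s)$ be the potential at which $p=s$. Along the soliton,
$\varphi=s-s^2/(2M^2)$, so \eqref{speed} gives
$\varphi-\Phi(s)=\frac12s^2[h(b)-h(s)]$. Therefore
\[
-2S=2[p(\varphi)-p(\Phi(s))]=\bar n\,s^2[h(b)-h(s)],
\]
where $\bar n$ is the average of $n_e$ between $\Phi(s)$ and $\varphi$. Using
$d\varphi=w\,ds/M$ and $s=bt$ in \eqref{Pdef}, we obtain
\begin{equation}\label{Pint}
P=\frac{2}{M^3}\int_0^1\frac{t}{\sqrt{\bar n}}
\left[\frac{h(b)-h(bt)}{b^4}\right]^{-1/2}dt .
\end{equation}
The bracket is $1-t$ times a smooth positive function, so we may differentiate
under the integral sign.

Let $M$, and hence $b$, increase at fixed $t$. The prefactor has a negative
derivative. The average $\bar n$ increases, since both $\Phi(s)$ and $\varphi$
do. The $b$-derivative of the bracket is $[\theta(b)-\theta(bt)]/b^5$, where
\[
\theta(p)=ph'-4h,\qquad \theta'(p)=2(p^2H''-7pH'+12H)/p^3 .
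\]
It follows that $P'<0$ whenever
\begin{equation}\label{suff}
p^2H''\ge7pH'-12H\qquad\text{for }0<p\le b .
\end{equation}

To verify \eqref{suff} we need a lower bound on the growth of $H''$. From
\eqref{Rbound} and $n_e'<n_e^3$,
\[
\frac{\rho'}{\rho}>L\left(1+\frac1\varphi\right)-3n_e^2\qquad(\varphi>0).
\]
At $\varphi=1/2$ the left-hand side vanishes, so $n_e^2>L$ there. Hence
$n_e^2\le L$ implies $\varphi<1/2$ and $\rho'>0$. In addition, \eqref{Yeq},
\eqref{tangent} and \eqref{Hder} give $\rho>(1-2\varphi)H''$ and
$H'''=\rho'/[(1-2\varphi)n_e]$. Combining these,
\begin{equation}\label{key}
\frac{H'''}{H''}\ge\frac{L}{n_e}\left(1+\frac1\varphi\right)-3n_e
\qquad\text{when }1<n_e^2\le L .
\end{equation}
Since $1/n_e$ is convex in $p$, we also have
$\varphi=\int_0^pdp/n_e\le\frac12p(1+1/n_e)$. Thus
\begin{equation}\label{key2}
\frac{pH'''}{H''}\ge\frac{Lp}{\varphi n_e}\ge\frac{2L}{1+n_e}
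\qquad\text{when }1<n_e^2\le L/3 .
\end{equation}

First take $N\ge3$ and $a\le(N-2)/(2N-1)$. Then $1-2\varphi\ge3/L$ throughout the
soliton, and $n_e^2\le L/3$ by \eqref{tangent}. The last member of \eqref{key2}
is at least $10/(1+\sqrt{5/3})>13/3$. Hence $H''(pt)\le t^{13/3}H''(p)$ for
$0\le t\le1$, and
\[
7pH'-12H=p^2\int_0^1(12t-5)H''(pt)\,dt
\le p^2H''(p)\int_{5/12}^1(12t-5)t^{13/3}\,dt .
\]
The last integral is at most
\[
\frac{36}{19}-\frac{15}{16}+\int_0^{5/12}(5-12t)t^4\,dt
=\frac{291}{304}+\frac16\left(\frac5{12}\right)^5<1,
\]
so \eqref{suff} holds.

Next take $N\ge99$, so that $L>196$, and allow any amplitude. We show in three
steps that
\begin{equation}\label{seven}
H'/H''\le p/7\qquad\text{for }0<p\le28/27 .
\end{equation}
For $p\le1/2$, \eqref{Hprop} gives $n_e<2$. Then \eqref{key2} gives
$pH'''/H''>6$, and integration yields \eqref{seven}.

For $p\le13/14$, put $\sigma=1-p$. Now $n_e<1/\sigma\le14$, so \eqref{key} applies
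and gives $H'''/H''\ge588\sigma-3/\sigma$. Integrating twice,
\[
\frac{H'}{H''}\le\int_\sigma^\infty\frac{y^3}{\sigma^3}
e^{-294(y^2-\sigma^2)}\,dy
=\frac1{588\sigma}+\frac{2}{588^2\sigma^3}\le\frac5{126}.
\]
This is below $p/7$ when $p\ge1/2$.

Finally, $(H'/H'')'\le1$ because $H'''\ge0$. For $p\ge13/14$ this gives
$H'/H''\le5/126+p-13/14=p-8/9$, which is at most $p/7$ up to $p=28/27$.

Integrating $pH''\ge7H'$ yields $pH'\ge8H$, so that $h\le H''/28<1/28$ on the
range of \eqref{seven}. A soliton with $b=28/27$ would then have $M^2<28/27=b$,
contrary to \eqref{speed}. As $b$ increases continuously from zero, all solitons
have $b<28/27$, and \eqref{seven} implies \eqref{suff} for each of them. We have
reached the main result of this section.

\medskip\noindent
\emph{At the Hermite composition with $N\ge3$, every soliton with amplitude
\begin{equation}\label{range}
0<a\le\frac{N-2}{2N-1}
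\end{equation}
is unstable in the full fluid equations. If $N\ge99$, this is true of every
soliton in the existence range $1<M<M_c$.}
\medskip

Exact tuning of the plasma is not required. At fixed $M$, the soliton and $P'(M)$
depend continuously on the $f_j$ and $\alpha_j$. Each of these solitons therefore
persists, and stays unstable, on an open set of compositions.

\subsection{Supersolitons beyond a double layer}

The criterion also has a consequence for two-temperature plasmas. These can
support positive double layers with solitons beyond them \cite{BHV}, in
particular near the supercritical composition \cite{OVM}.

For any composition, suppose that at some $M_d>1$ the pseudopotential is
nonpositive on $[0,a]$, has a simple root at $a<M_d^2/2$, and vanishes somewhere
in $(0,a)$. Since $S_M<0$, a supersoliton exists for $M$ slightly above $M_d$.
Its momentum is $P=-2\int S_M(-2S)^{-1/2}d\varphi$, integrated from zero to the
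amplitude.

Choose a fixed closed interval $I\subset(0,a)$ with all the intermediate zeros in
its interior. The contribution to $P$ from outside $I$ is smooth at $M_d$,
because the outer root is simple, $S_{\varphi\varphi}(0,M_d)<0$ and
$S_M=O(\varphi^2)$. The contribution from $I$ has derivative
\[
-2\int_I\left[\frac{S_{MM}}{(-2S)^{1/2}}
+\frac{S_M^2}{(-2S)^{3/2}}\right]d\varphi .
\]
Both terms in the bracket are positive by \eqref{SM}, and at $M_d$ they are not
integrable across an intermediate zero. By Fatou's lemma, $P'\to-\infty$ as $M$
decreases to $M_d$. \emph{All such supersolitons with $M$ sufficiently close to
$M_d$ are therefore unstable.} This does not exclude stable supersolitons at
other speeds, such as those reported from fluid simulations \cite{KLK}.

\section{Conclusions}

For cold ions and $N$ Boltzmann electron species, the removal of successive
nonlinearities from the KdV equation is a Gaussian quadrature problem. This
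identifies all possible degrees, the unique composition of maximal degree $2N$,
and the least temperature ratio needed to reach it. The ordinary KdV equation and
the quartic equation of \cite{VOH} are the first two members of the family
\eqref{main}.

At these compositions $n_e^{-2}$ is convex, which leaves a single branch of
compressive solitons. For $N\ge2$ their amplitudes lie below the mKdV values over
the whole existence range. From three temperatures onwards, all solitons in the
range \eqref{range}, however weak, are unstable to one-dimensional
perturbations. For $N\ge99$ the plasma has no stable soliton at all.

The number 99 comes from simple estimates and is not claimed to be optimal. We
have not decided the stability of amplitudes beyond \eqref{range} for
$3\le N\le98$, nor that of the exact solitons at the Hermite composition with
$N=2$. The results do show that a well in the Sagdeev pseudopotential does not
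guarantee a persistent wave. The sign of $P'(M)$, which follows from the
pseudopotential itself, provides a direct test for instability.

\begin{thebibliography}{99}
\bibitem{WT} H. Washimi and T. Taniuti, Phys. Rev. Lett. \textbf{17}, 996 (1966).
\bibitem{Sag} R. Z. Sagdeev, Reviews of Plasma Physics \textbf{4}, 23 (1966).
\bibitem{Wat} S. Watanabe, J. Phys. Soc. Japan \textbf{53}, 950 (1984).
\bibitem{VOH} F. Verheest, C. P. Olivier and W. A. Hereman, J. Plasma Phys.
\textbf{82}, 905820208 (2016).
\bibitem{OVM} C. P. Olivier, F. Verheest and S. K. Maharaj, J. Plasma Phys.
\textbf{83}, 905830403 (2017).
\bibitem{OVH} C. P. Olivier, F. Verheest and W. A. Hereman, Phys. Plasmas
\textbf{25}, 032309 (2018).
\bibitem{SS} A. Sinha and B. Sahu, arXiv:2001.05170 (2020).
\bibitem{BSS} J. L. Bona, P. E. Souganidis and W. A. Strauss, Proc. R. Soc.
Lond. A \textbf{411}, 395 (1987).
\bibitem{HS} M. Haragus and A. Scheel, Physica D \textbf{170}, 13 (2002).
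\bibitem{BK} J. Bae and B. Kwon, arXiv:2012.07687 (2020).
\bibitem{Sze} G. Szeg\H{o}, \emph{Orthogonal Polynomials}, 4th edn (American
Mathematical Society, 1975).
\bibitem{Lin} Z. Lin, J. Funct. Anal. \textbf{255}, 1191 (2008).
\bibitem{BFL} B. Bezzerides, D. W. Forslund and E. L. Lindman, Phys. Fluids
\textbf{21}, 2179 (1978).
\bibitem{Kru} M. D. Kruskal, R. M. Miura, C. S. Gardner and N. J. Zabusky,
J. Math. Phys. \textbf{11}, 952 (1970).
\bibitem{Ibr} I. A. Ibragimov, Theory Probab. Appl. \textbf{1}, 255 (1956).
\bibitem{PW} R. L. Pego and M. I. Weinstein, Phil. Trans. R. Soc. Lond. A
\textbf{340}, 47 (1992).
\bibitem{Dei} K. Deimling, \emph{Nonlinear Functional Analysis} (Springer, 1985).
\bibitem{HPW} D. B. Henry, J. F. Perez and W. F. Wreszinski, Commun. Math. Phys.
\textbf{85}, 351 (1982).
\bibitem{BHV} T. K. Baluku, M. A. Hellberg and F. Verheest, Europhys. Lett.
\textbf{91}, 15001 (2010).
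\bibitem{KLK} A. Kakad, A. Lotekar and B. Kakad, Phys. Plasmas \textbf{23},
110702 (2016).
\end{thebibliography}

\end{document}
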